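# Faster Flow Routing on a Terrain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rain on a terrain runs downhill, collects in depressions, and overflows from one depression into the next. We study this process in the multiflow-direction (MFD) model, for a triangulated terrain with $n$ vertices and $\rho$ sinks, and a rain distribution $R$ that changes $k$ times. Lowe, Svendsen, Agarwal and Arge compute the flow-rate functions of all edges in $O(\rho k+|\phi|\log n)$ time, where $|\phi|$ is the size of the output. To our knowledge, the resulting $O(n^2\log n)$ bound was also the best for finding when a single vertex is flooded, or the flow over a single edge.

We prove two results.

(i) All flow-rate functions can be computed in $O(|R|+|\phi|+n^{1+\varepsilon})$ time, for any fixed $\varepsilon>0$. This is optimal whenever the input or the output has size at least $n^{1+\varepsilon}$.

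(ii) If $|R|=O(n)$, the flood times of *all* vertices, together with the flow-rate functions of any $\sqrt n$ edges, can be computed in $O(n^{(\omega+1)/2})$ time, where $\omega>2$ is an exponent achievable for matrix multiplication. With current bounds this is $O(n^{13/8+\varepsilon})$.

## 1 Introduction

Assessing flood risk requires knowing where water flows during a storm and when each place goes under. The two questions are coupled. Once a depression is full, its overflow changes the flow on everything downstream, and hence the times at which other depressions fill. In the single-flow-direction (SFD) model the overflow follows one path. In the MFD model each vertex divides its water among its lower neighbors, so a single overflow may affect most of the terrain.

We consider three problems in the MFD model. In each, a rain distribution is given.

- *Terrain-flow query:* report the flow rate of every edge as a function of time.
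- *Flood-time query:* report when specified vertices become flooded.
- *Edge-flow query:* report the flow-rate functions of specified edges.

As in earlier work, arithmetic on reals has unit cost. Integers of $O(\log(n+k))$ bits are used as indices. All our algorithms are deterministic.

**Related work.** Flood times in single-flow models can be computed in near-linear time, and also I/O-efficiently [4, 5, 6]. For the MFD model, Lowe and Agarwal [3] determine in $O(n\log n)$ time what a given volume of rain floods. They find the flood time of one point in $O(nb+b^\omega)$ time, where $b$ is the number of maximal depressions containing it. This is $O(n^\omega)$ in the worst case.

The closest work is that of Lowe, Svendsen, Agarwal and Arge [1]. It has a journal version [2]; we quote the bounds of [1]. After $O(n\log n)$ preprocessing, they answer a terrain-flow query in $O(\rho k+|\phi|\log n)$ time [1, Section 3.2]. In the worst case $|\phi|=\Theta(n(\chi+k))$, where $\chi$ is the height of the merge tree, so the output can be quadratic even for steady rain. They answer MFD flood-time and edge-flow queries by running this algorithm, and give a faster edge-flow algorithm for the SFD model only. We know of no earlier subquadratic worst-case bound for either query in the MFD model.

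**Our results.** Throughout, $\omega\in(2,3]$ is a constant such that two $j\times j$ real matrices can be multiplied in $O(j^\omega)$ operations. Every $\omega>9/4$ qualifies [17, 18]. Both results use a linear-size structure built in $O(n\log n)$ time.

(i) A terrain-flow query can be answered in $O(|R|+|\phi|+n^{1+\varepsilon})$ time (Theorem 3.2). This removes the $\rho k$ term and the logarithmic factor from the bound of [1]. For $k=O(n)$ the worst case drops to the optimal $O(n^2)$.

(ii) The flood times of any $q$ vertices and the flow-rate functions of any $\sqrt n$ edges can be computed in time

$$O\bigl(n^{\omega/2}+(\rho+q)\,n^{(\omega-1)/2}+\min\{nk,\ |R|\,n^{(\omega-1)/2}\}\bigr)$$

(Theorem 4.6). For $q=n$ and $|R|=O(n)$, this improves $O(n^2\log n)$ to $O(n^{13/8+\varepsilon})$. Strassen's algorithm already gives $O(n^{1.91})$.

When $|\phi|$ is small, the bound of [1] can be lower than ours. Running the algorithms side by side achieves the minimum. We do not address the external-memory or 2D-channel results of [1].

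Several ingredients are borrowed. The downward sweep and the pseudo-flow at a saddle come from [1, 3], and Lemma 4.1 is essentially the flood algorithm of [3]. Lemma 3.1 combines wide range trees [14] with the logarithmic method [15]. Lemma 4.4 is nested dissection [9] with fast matrix multiplication, as used for example in [10]. Handling updates in batches by matrix multiplication is familiar from dynamic algorithms with look-ahead [11, 12], and our block elimination follows [13].

The obstacle to batching here is that the order of the overflows is unknown, being part of the answer. We overcome it by noting that the *highest* overflows in a time interval depend only on one another. Their times can therefore be computed first, and their median is a good place to split the interval.

## 2 Preliminaries & Models

We use the model of [1], in notation that treats all vertices alike.

### 2.1 Geometric Preliminaries

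**Terrains.** A terrain is a triangulation of the plane with a height function $h$ that is linear on each triangle and tends to $+\infty$ at infinity. Vertex heights are distinct. Let $V$ be the set of the $n$ finite vertices, and let $G$ be the planar graph of the edges between them, directed downhill. A *depression* is a component of a sublevel set $\{h<\ell\}$. Its *volume* is the integral of $\ell-h$ over it.

**Merge tree.** Let $D(v)$ be the vertex set of the component containing $v$ in the subgraph induced by the vertices of height at most $h(v)$. These sets define a rooted tree $T$ on $V$, in which $D(v)$ consists of $v$ and its descendants. The leaves are the $\rho$ sinks. The branching vertices are the negative saddles, and as in [1] we assume that each has two children. Suppressing the vertices with one child gives the usual merge tree.

We write $p(c)$ for the parent of $c$, and $\bar c$ for its sibling if it has one. The notation $u\succ v$ means that $u$ is a proper ancestor of $v$. We number $V$ in preorder, so that every $D(v)$ is an interval.

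The *capacity* $C_c$ is the volume of the component of $\{h<h(p(c))\}$ containing $c$. The root has infinite capacity. The tree and the capacities can be computed in $O(n\log n)$ time [7; 1, Section 2.1]. This is all the preprocessing we need.

### 2.2 Flooding Model

**Networks.** Each edge $(v,w)$ has a *local flow* $\lambda(v,w)\ge 0$. We set $\lambda=0$ on non-edges. We use only the following properties, and call any system satisfying them a *network*.

- **(N1)** $G$ is planar, every edge leads to a proper descendant in $T$, and every $D(v)$ induces a connected subgraph.
- **(N2)** The local flows leaving a non-leaf sum to $1$, and $\Lambda_c:=\sum_{w\in D(c)}\lambda(p(c),w)>0$ for every non-root $c$.
- **(N3)** $C_v>\sum_c C_c$, where $c$ ranges over the children of $v$.

The model of [1] also needs $\Lambda_c>0$, since its overflow rule divides by it.

**Rain distribution.** The rain rate $R(v,t)\ge0$ is piecewise constant in $t$. It changes at the *rain times* $0=t_0<\dots<t_k$ and vanishes from $t_k$ on. It is given by sparse vectors $\delta_0,\dots,\delta_k$, where $\delta_i(v)$ is the change at $v$ at time $t_i$. Let $|\delta_i|\geq 1$ be the number of nonzero entries, and put $|R|=\sum_i|\delta_i|$. Let $r_v(t)=\int_0^tR(v,x)\,dx$.

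**Flow rates.** At any time some set of vertices is *full*. This set is initially empty and is closed under taking descendants. The *cell* $K(v)$ of a non-full vertex $v$ consists of $v$ and the sets $D(c)$ of its full children $c$. The cells partition $V$, and each is connected.

Let $c$ be a child of $v$ and let $w\in D(c)$. The edge $(v,w)$ is *active* while $c$ is not full. The active edges are exactly the edges between different cells. The flow rate $\phi_v$ of a non-full vertex is the rain rate on $K(v)$ plus the flow rates of the active edges entering $K(v)$. An active edge carries

$$\phi_{(v,w)}=\begin{cases}\lambda(v,w)\,\phi_v&\text{if $v$ has no full child,}\\ \lambda(v,w)\,\phi_v/\Lambda_c&\text{if $\bar c$ is full.}\end{cases}$$

Active edges entering $K(v)$ start at proper ancestors of $v$, so these rules determine all rates from the top down. A non-full vertex with no non-full child stores the water it receives. It becomes full once it has stored $C_v-\sum_cC_c$. This is the process described in [1, Section 2.2].

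The *fill time* $f_c\in(0,\infty]$ is the time at which $c$ becomes full. The *flood time* $\tau_v$ of a non-leaf is the largest fill time of its children. The function $\phi_{(v,w)}$ is defined on $[0,f_c)$, and $|\phi|$ is the total number of pieces of the nonzero edge functions. (In [1] an edge's rate is declared undefined once its lower endpoint is flooded, but the fill-rate equation there uses it for as long as the edge is active. We keep the longer domain. The bound $|\phi|=O(n(\chi+k))$ holds for both.)

Let $W_c(t)$ be the water stored in $D(c)$. Then $W_c\le C_c$, with equality exactly when $c$ is full. No edge leaves $D(c)$, so we have *conservation*: for $t\le f_c$, $W_c(t)$ is the total amount that has fallen on or entered $D(c)$.

### 2.3 Cumulative Flows

We now describe the process by equations that do not mention the order of events. Define the following functions of time, from the root down. Here $U\subseteq D(v)$, $c$ is a child of $v$, and $w\in D(c)$.

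$$
\begin{aligned}
I_v(U)&=\sum_{x\in U}\Bigl(r_x+\sum_{u\succ v}z_{ux}\Bigr), & y_v&=I_v(\{v\}),\\
X_c&=I_v(D(c))+\Lambda_c\,y_v, & \sigma_c&=(X_c-C_c)^+,\\
z_{vw}&=\frac{\lambda(v,w)}{\Lambda_c}\bigl(\Lambda_c\,y_v+\sigma_{\bar c}\bigr), & Y_c&=X_c+\sigma_{\bar c}.
\end{aligned}\tag{1}
$$

We put $\sigma_{\bar c}=0$ if $c$ has no sibling. All these functions are continuous, nondecreasing and piecewise linear.

**Lemma 2.1.** *Let $c$ be a child of $v$. For $t\le f_c$ we have $Y_c(t)=W_c(t)$, and $z_{vw}(t)=\int_0^t\phi_{(v,w)}$ for every edge $(v,w)$ with $w\in D(c)$. Consequently $f_c\le t$ if and only if $Y_c(t)\ge C_c$. The first time at which some child $c$ of $v$ has $X_c\ge C_c$ is the smallest fill time $g$ of these children, and $X_c(g)=W_c(g)$ for each of them.*

*Proof.* We use induction from the root. Ancestors of $v$ fill no earlier than $v$. So for $t\le f_v$, the value $I_v(U)(t)$ is the amount delivered to $U$ by rain and by edges from proper ancestors of $v$.

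Before time $g$ we have $K(v)=\{v\}$, so $\int_0^t\phi_v=y_v(t)$ for $t\le g$. By conservation, $X_c=W_c\le C_c$ on $[0,g]$ for each child $c$. This proves the last assertion. It also shows that the children's functions $\sigma$ vanish on $[0,g]$, so the formula for $z_{vw}$ is correct there.

It remains to treat a child $c$ with $f_{\bar c}=g<f_c$. On $[g,f_c)$ we have $K(v)=\{v\}\cup D(\bar c)$. Hence $\phi_v$ is the right derivative of

$$y_v+I_v(D(\bar c))=\Lambda_cy_v+X_{\bar c}.$$

Since $X_{\bar c}(g)=C_{\bar c}$, we have $\sigma_{\bar c}=X_{\bar c}-C_{\bar c}$ from time $g$ on. Thus $z_{vw}$ has right derivative $\lambda(v,w)\phi_v/\Lambda_c=\phi_{(v,w)}$, as required.

Finally, $Y_c=I_v(D(c))+\sum_{w\in D(c)}z_{vw}$, which equals $W_c$ on $[0,f_c]$ by conservation. The criterion for $f_c$ follows because $Y_c$ is nondecreasing. ∎

## 3 Terrain-Flow Query

We sweep $T$ from the root down, but never construct the fill-rate function of a depression. We evaluate its integral at only a few times, and retrieve only the breakpoints that actually reach the current vertex.

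### 3.1 Storing the Jumps

An *item* $(w,\theta,\Delta)$ records that a rate arriving at $w$ jumps by $\Delta\ne0$ at time $\theta$. There is one item for each nonzero $\delta_i(w)$, and one for each jump of a function $\phi_{(u,w)}$ computed so far. All rates are regarded as zero before time $0$.

The time of an item will always be a *known time*, meaning a rain time or a fill time already found. Put $N=n+k$. There are $O(N)$ known times and $O(nN)$ items. Fix $0<\varepsilon\le1$ and let $B=\lceil N^{\varepsilon/5}\rceil$.

Each known time has one record, to which its items point. Rain times are kept in an array. The other known times are kept in a balanced search tree. They also carry positive $O(\log n)$-bit labels that respect their order, which can be maintained in $O(\log n)$ amortized time per insertion [16].

The *key* of a known time $\theta$ is the index of the last rain time $t_i\le\theta$, followed by the label of $\theta$ (zero if $\theta=t_i$). Keys have $O(\log N)$ bits. So any $j\ge B$ items can be radix-sorted by time in $O(j)$ steps.

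**Lemma 3.1.** *The items can be maintained with $O(1)$ amortized time per insertion so that, given an interval of vertices and an interval of time, the sums of $\Delta$ and of $\Delta\theta$ over the items in range are found in $O(B^2\log N)$ time. These items can be listed in $O(1)$ additional time each.*

*Proof.* Build a $B$-ary tree of constant height over the preorder. Store each item at all tree nodes above its vertex.

A node keeps its items in *runs*. A run is an array sorted by time, with prefix sums of $\Delta$ and $\Delta\theta$. Run sizes are powers of $B$, and a new item forms a run of size one. When a node has $B$ runs of equal size, we replace them by a single run, using radix sort. Only $O(1)$ sizes occur, so each copy of an item is sorted $O(1)$ times. Relabeling preserves order and does not disturb existing runs.

A vertex interval decomposes into $O(B)$ nodes, each holding $O(B)$ runs. A query performs two binary searches in each run. ∎

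### 3.2 The Sweep

We insert the rain items and then visit the vertices in preorder. When $v$ is reached, $f_v$ is known, and the items in $D(v)$ are those of the rain and of the edges from proper ancestors of $v$. By Lemma 2.1, for $t\le f_v$ and $U\subseteq D(v)$,

$$I_v(U)(t)=\sum_{(w,\theta,\Delta):\ w\in U,\ \theta\le t}\Delta\,(t-\theta).$$

So $y_v$, $X_c$ and $I_v(D(v))$ can be evaluated at such a time with $O(1)$ queries. Nothing is done at a leaf. At a non-leaf we proceed as follows.

**Fill times.** By Lemma 2.1, the first child fills at the first time $g$ at which some $X_c$ reaches $C_c$. By conservation, $\tau_v$ is the first time at which $I_v(D(v))$ reaches $\sum_cC_c$. Each of $g$ and $\tau_v$ is either infinite or at most $\min(f_v,t_k)$.

On this range the functions are nondecreasing, and linear between consecutive known times. We therefore find $g$ and $\tau_v$ by binary search over the known times, followed by linear interpolation. This takes $O(B^2\log^2N)$ time. A child with $X_c(g)=C_c$ has fill time $g$, and any other child has fill time $\tau_v$. We add the finite values to the known times.

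**Flow rates.** The jumps of $\phi_v$ before $g$ come from the items at $v$ with $\theta<g$. If $g<\tau_v$, let $\bar c$ be the child that fills first. The jumps of $\phi_v$ in $(g,\tau_v)$ then come from the items in $\{v\}\cup D(\bar c)$ with $g<\theta<\tau_v$. The values of $\phi_v$ just before and just after $g$ are sums of $\Delta$, which we obtain by queries.

We list these two groups of items. Within each group we add up items with equal times, using a scratch field in the record of the time, and discard zero totals. No sorting is needed.

For each edge $(v,w)$ with $\lambda(v,w)>0$, we scale the surviving jumps in its domain as prescribed in Section 2.2. The possible jump at $g$ is computed separately. We output the resulting jumps and insert them as items.

**Analysis.** There are $O(|R|+|\phi|)$ items. An item $(w,\theta,\Delta)$ is listed at $v$ only if $w\in K(v)$ at time $\theta$. Since cells are disjoint, *each item is listed at most once*. Every scaled jump is a jump of the output. One final radix sort by edge and time puts all functions in order.

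The total time is $O(|R|+|\phi|+nB^2\log^2N)$. If $k\le n^2$, the last term is $O(n^{1+4\varepsilon/5}\log^2n)=O(n^{1+\varepsilon})$. Otherwise it is $O(k^{9/10}\log^2k)=O(|R|)$. We have proved the following.

**Theorem 3.2.** *Fix $\varepsilon>0$. A terrain with $n$ vertices can be preprocessed in $O(n\log n)$ time into a structure of size $O(n)$, so that for any rain distribution $R$ a terrain-flow query is answered in $O(|R|+|\phi|+n^{1+\varepsilon})$ time.*

## 4 Flood-Time and Edge-Flow Queries

To get below quadratic time we must avoid producing all the flow-rate functions. We cut time into intervals with about $\sqrt n$ relevant events each, and spend $O(n^{\omega/2})$ time per interval.

### 4.1 Snapshots and Path Sums

**Lemma 4.1.** *Given all $r_v(t)$, we can compute all $Y_c(t)$, and hence $\{c:f_c\le t\}$, in $O(n\log n)$ time. Given also the rain rates just before $t$, we can compute $\{c:f_c<t\}$ in the same time.*

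*Proof.* Evaluate (1) in preorder. For each $w$, maintain $r_w(t)$ plus the values $z_{uw}(t)$ computed so far, in a binary tree of partial sums. Each required $I_v(U)(t)$ is a range sum, and each edge causes one update.

For the second claim, run the same computation at time $t-\eta$ for a symbolic infinitesimal $\eta>0$. Only additions, multiplications by constants and comparisons occur. Every quantity therefore has the form $\alpha+\beta\eta$, and comparisons are lexicographic. ∎

**Lemma 4.2.** *Given all $r_v(a)$, we can construct in $O(n\log n)$ time a network $\mathcal N_a$ on the vertices that are not full at time $a$, with the following property. If $\mathcal N_a$ is started empty at time $a$, and the rain on each cell is moved to its non-full vertex, then it has the same fill times and vertex flow rates as the original network has from time $a$ on.*

*Proof.* Restrict $T$ to the non-full vertices and contract each cell $K(v)$ into $v$. Give an active edge its current share, $\lambda(v,w)$ or $\lambda(v,w)/\Lambda_c$, and merge parallel edges by adding their shares. Replace $C_c$ by $C_c-W_c(a)=C_c-Y_c(a)$.

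Cells are connected, so (N1) is preserved. The value $\Lambda_c$ is unchanged if the sibling of $c$ survives, and equals $1$ otherwise, so (N2) holds. The slack in (N3) is the amount that $v$ can still store, which is positive.

Every later cell is a union of current cells. The rules of Section 2.2 send the same shares between these unions in both networks, and each vertex has the same room left. The two processes thus coincide. ∎

In a weighted acyclic graph, the *path sum* $\Pi(u,v)$ is the sum, over all paths from $u$ to $v$, of the product of the edge weights. In particular $\Pi(u,u)=1$. In a network we use the weights $\lambda$, and let $P(u,c)$ be the sum of $\Pi(u,\ell)$ over the leaves $\ell\in D(c)$.

**Lemma 4.3.** *In any network, with $d$ ranging over the vertices that have a sibling,*

$$y_v=\sum_u\Pi(u,v)\,r_u+\sum_{d\succeq v}\frac{\Pi(p(d),v)}{\Lambda_d}\,\sigma_{\bar d},\tag{2}$$

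$$X_c=\sum_uP(u,c)\,r_u+\sum_{d\succ c}\frac{P(p(d),c)}{\Lambda_d}\,\sigma_{\bar d}.\tag{3}$$

*Proof.* Substituting for $z$ in (1) gives

$$y_v=r_v+\sum_u\lambda(u,v)\,y_u+\sum_{d\succeq v}\lambda(p(d),v)\,\sigma_{\bar d}/\Lambda_d.$$

So $y$ is obtained by pushing two kinds of water downhill with the fixed shares $\lambda$. One is the rain. The other is, for each $d$, an amount $\sigma_{\bar d}$ released on the edges from $p(d)$ into $D(d)$. Every path from $p(d)$ to a vertex of $D(d)$ starts with such an edge, and (2) follows.

In the same terms, $X_c$ is the amount that reaches $D(c)$ from the rain and from the releases with $d\succ c$. All of it ends at leaves of $D(c)$, which gives (3). ∎

**Lemma 4.4.** *In a weighted planar acyclic graph with at most $n$ vertices, the path sums between all pairs of $O(\sqrt n)$ given terminals can be computed in $O(n^{\omega/2})$ time.*

*Proof.* We use the separator theorem [8]: in a planar graph with $m$ vertices and nonnegative vertex costs, one can find in $O(m)$ time $O(\sqrt m)$ vertices whose removal leaves components with at most $2/3$ of the total cost each.

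Consider a graph $H$ with at most $m$ vertices and a set $U$ of at most $\xi\sqrt m$ terminals, where $\xi$ is a large constant. For $u,u'\in U$, let $M(u,u')$ be the total weight of the paths from $u$ to $u'$ with at least one edge and no interior vertex in $U$. The desired matrix is $(\mathrm{Id}-M)^{-1}$. In topological order $\mathrm{Id}-M$ is unit triangular, so it can be inverted in $O(|U|^\omega)$ time [13]. We compute $M$ recursively, treating constant $m$ directly.

Since $\omega>2$, we can fix an integer $\kappa>3$ with $(2\kappa+1)(3/\kappa)^{\omega/2}<1$. Give each vertex cost $1/m$, and each terminal an additional cost $1/(\xi\sqrt m)$. The total cost is at most $2$. A constant number of applications of the separator theorem yields a set $Z$ such that every component of $H-Z$ costs at most $1/\kappa$. Here $|Z|\le\gamma\sqrt m$, with $\gamma$ depending only on $\kappa$. Pack the components greedily into at most $2\kappa+1$ groups of cost at most $2/\kappa$ each.

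For each group, recurse on the graph formed by the group, the set $Z$, and the edges incident to the group. Its terminals are $Z$ and the members of $U$ in the group. For large $m$ this graph has at most $3m/\kappa$ vertices. It has at most $(2\xi/\kappa+\gamma)\sqrt m\le\xi\sqrt{3m/\kappa}$ terminals, provided $\xi$ is large enough.

A path between vertices of $U\cup Z$ that avoids $U\cup Z$ in its interior is either an edge within $Z$ or lies in exactly one subproblem. Adding the returned matrices and the edges within $Z$ thus gives the matrix $M'$ for the terminal set $U\cup Z$. With $Z'=Z\setminus U$,

$$M=M'_{UU}+M'_{UZ'}\,(\mathrm{Id}-M'_{Z'Z'})^{-1}M'_{Z'U}.$$

The time satisfies $\mathcal T(m)\le(2\kappa+1)\,\mathcal T(3m/\kappa)+O(m^{\omega/2})$, so $\mathcal T(m)=O(m^{\omega/2})$. ∎

### 4.2 Processing One Interval

Suppose we are given $q$ query vertices and at most $\sqrt n$ query edges. We *mark* every vertex that has a sibling, every child of a query vertex, and every child of the tail of a query edge. There are $\mu=O(\rho+q+\sqrt n)$ marked vertices. Let $s=\lceil\sqrt n\,\rceil$.

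The *price* of the rain time $t_i$ is

$$\pi_i=\min\{n,\ |\delta_i|\,n^{(\omega-1)/2}\}.$$

Call $\delta_i$ *dense* if $\pi_i=n$, and *sparse* otherwise. An open interval is *light* if the rain times in it have total price at most $n^{\omega/2}$. A light interval contains at most $\sqrt n$ rain times. At most $n^{\omega/2-1}$ of their vectors are dense, and the sparse ones have at most $\sqrt n$ nonzero entries in total.

**Lemma 4.5.** *Let $(a,b)$ be light, and let the rain totals and rates at time $a$ be given. Let $A$ be the set of marked vertices $c$ with $a<f_c<b$. In $O(n^{\omega/2})$ time we can compute $A$, a subset $S\subseteq A$ with $S=A$ or $|S|\ge s$, and $f_c$ for every $c\in S$. If $S=A$, we can also compute the flow-rate functions of the query edges on $[a,b)$ within this time.*

*Proof.* The rain totals at $b$ and the rates just before $b$ take $O(n^{\omega/2})$ time to compute. We find $A$ by Lemma 4.1 and construct $\mathcal N_a$. From now on all notation refers to $\mathcal N_a$ and to times in $[a,b)$.

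A vertex $c\notin A$ that has a sibling is marked, so $f_c\ge b$. By Lemma 2.1, $X_c\le Y_c<C_c$ on $[a,b)$, and hence $\sigma_c=0$.

**Choosing $S$.** Sort $A$ by the preorder numbers of the parents. Let $S$ consist of the first $\min(s,|A|)$ vertices, together with the sibling of the last one if that sibling is in $A$. Then

$$c\in S,\quad c'\in A,\quad p(c')\succeq p(c)\quad\Longrightarrow\quad c'\in S.\tag{4}$$

Let $c\in S$. By (4), every nonzero function $\sigma_{\bar d}$ in (3) has $\bar d\in S$, and $\bar d$ precedes $c$ in the sorted order. Likewise $\sigma_{\bar c}=0$ unless $\bar c\in S$. So (3), together with $\sigma_c=(X_c-C_c)^+$, is a closed triangular system on $S$.

**Computing the coefficients.** Let $S_0$ be the set of members of $S$ with no proper descendant in $S$. We claim that for $c\in S$,

$$P(u,c)=\sum_{c'\in S_0\cap D(c)}P(u,c').\tag{5}$$

The sets $D(c')$ with $c'\in S_0$ are disjoint, so it suffices to show that they cover the leaves of $D(c)$. Let $\ell$ be such a leaf, and let $c'$ be the lowest member of $S$ on the path from $c$ to $\ell$. Suppose that $c'$ has a proper descendant $c''\in S$. Then $\ell\notin D(c'')$, so the lowest common ancestor $v\in D(c')$ of $\ell$ and $c''$ has two children. Its child $d$ toward $\ell$ is marked and fills before $c'$, so $d\in A$. Since $p(d)=v\succeq p(c'')$, (4) gives $d\in S$. This contradicts the choice of $c'$. Hence $c'\in S_0$, proving (5).

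Contract each $D(c')$, $c'\in S_0$, to a single vertex, adding the weights of parallel edges. These sets are connected and have no outgoing edges, so the result is planar and acyclic. In it, $P(u,c')$ is the path sum from the image of $u$ to the image of $D(c')$.

Apply Lemma 4.4. The terminals are the contracted vertices, the parents of the members of $S$, and the images of the vertices at which a sparse $\delta_i$ with $t_i\in(a,b)$ is nonzero. Using (5) and one matrix product, we obtain all required coefficients of the functions $\sigma_{\bar d}$ in (3).

The rain term of (3) is a linear combination of the *ramps* $(t-\theta)^+$, where $\theta$ is $a$ or a rain time in $(a,b)$. The coefficient of $(t-t_i)^+$ is $\sum_uP(u,c)\,\delta_i(u)$. For the sparse vectors, these coefficients follow from the path sums just computed, in $O(s^2)$ total time. For each dense vector, and for the vector of rates at time $a$, we push the vector down the graph and sum the leaf values over subtrees. This costs $O(n)$ per vector and $O(n^{\omega/2})$ in all.

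**Solving the system.** Represent each function as a row of $O(s)$ ramp coefficients. There is a column for $a$ and one for each rain time in $(a,b)$. There is also a column for each $c\in S$, reserved for the as yet unknown time $\theta_c$ at which $X_c$ reaches $C_c$. We keep the columns with known times in a sorted list.

Suppose the row of $X_c$ is complete. It involves only columns with known times, so one scan of the list finds $\theta_c$. If there is no such time before $b$, then $\sigma_c=0$. Otherwise, the row of $\sigma_c$ is formed as follows. Its entry in the column of $c$ is the slope of $X_c$ just after $\theta_c$. It agrees with $X_c$ in the columns with times later than $\theta_c$, and it is zero elsewhere. This step, including the update of the list, takes $O(s)$ time.

Initialize each row $X_c$ with its rain term. To process a block of $j>1$ consecutive members of $S$, first process its first half recursively. Then add the contributions of the resulting rows $\sigma$ to the rows $X$ of the second half, and process the second half recursively. The middle step multiplies an $O(j)\times O(j)$ matrix by an $O(j)\times O(s)$ matrix, in $O(sj^{\omega-1})$ time. Since $\omega>2$, the total is $O(s^\omega)$.

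Finally, by Lemma 2.1, $f_c$ is the first time at which $X_c+\sigma_{\bar c}$ reaches $C_c$. One more scan for each $c\in S$ finds it.

**Query edges.** Suppose $S=A$. Then we know every function $\sigma_{\bar d}$ in (2). Apply Lemma 4.4 to $\mathcal N_a$ itself, with the surviving tails of the query edges as additional terminals, and treat the rain as above. One matrix product then gives the rows of $y_v$ for all these tails $v$.

Consider a query edge $(v,w)$ of the terrain that is active at time $a$, and let $c$ be the child of $v$ toward $w$. By Lemmas 2.1 and 4.2, until $c$ fills, the total flow from $v$ into $D(c)$ is the right derivative of $\Lambda_cy_v+\sigma_{\bar c}$. The edge carries a fixed fraction of this flow, namely $\lambda(v,w)/\Lambda_c$ computed with the original weights. Since $c$ is marked, we know $f_c$ if it is less than $b$. The function of the edge can therefore be written out in $O(s)$ time. ∎

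### 4.3 Splitting Time

Nothing fills after time $t_k$. Scan the rain times in order, and cut at $t_i$ whenever including it would make the current interval cease to be light. This divides $[0,t_k]$ into $O(1+\sum_i\pi_i/n^{\omega/2})$ light *initial* intervals.

We process the intervals from left to right, applying Lemma 4.5 to each interval $(a,b)$.

- If $S\ne A$, let $\theta$ be a median of the fill times of $S$. We recurse on $(a,\theta)$ and then on $(\theta,b)$. Both are light.
- If $S=A$, the interval is *final*. We record the fill times of $A$ and the pieces of the query edges' functions. We find the vertices with fill time exactly $b$ by Lemma 4.1, and advance the rain totals and rates to time $b$.

Each split removes at least one fill time from the interiors of the intervals, so the recursion terminates. Every finite fill time of a marked vertex lies inside a final interval or at its right endpoint, and is therefore recorded. The remaining marked vertices never fill. These values determine the flood times of the query vertices.

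**Analysis.** A final interval that is not initial is one side of a split at a median of at least $s$ fill times. Its closure thus contains the fill times of at least $s/2$ marked vertices. Any point lies in the closures of at most two final intervals. Hence there are at most $4\mu/s$ such intervals, even when fill times coincide.

The number of intervals processed is at most twice the number of final ones, and each costs $O(n^{\omega/2})$. The total time is

$$O\Bigl(n^{\omega/2}\bigl(1+\mu/\sqrt n\bigr)+\sum_i\pi_i\Bigr).$$

Substituting the bounds on $\mu$ and $\pi_i$ yields our second result.

**Theorem 4.6.** *A terrain with $n$ vertices and $\rho$ sinks can be preprocessed in $O(n\log n)$ time into a structure of size $O(n)$ with the following property. For any rain distribution $R$ that changes $k$ times, the flood times of any $q$ vertices and the flow-rate functions of any $\sqrt n$ edges in the MFD model can be computed in time*

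$$O\bigl(n^{\omega/2}+(\rho+q)\,n^{(\omega-1)/2}+\min\{nk,\ |R|\,n^{(\omega-1)/2}\}\bigr).$$

*In particular, if $|R|=O(n)$ or $k=O(n^{5/8})$, the flood times of all vertices can be computed in $O(n^{13/8+\varepsilon})$ time, for any fixed $\varepsilon>0$.*

## 5 Conclusion

We have shown that terrain-flow queries can be answered in time linear in the input and output, up to an additive $n^{1+\varepsilon}$. We have also shown that flood-time and edge-flow queries in the MFD model take strongly subquadratic time, although the flow they depend on can have quadratic complexity.

Three questions remain. Can the additive term in Theorem 3.2 be lowered to $n\log n$? Is subquadratic time possible for flood times without fast matrix multiplication? And can the splitting scheme of Section 4.3 be used to remove the internal-memory assumptions from the I/O-efficient algorithms of [1]?

## References

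1. A. Lowe, S. C. Svendsen, P. K. Agarwal, L. Arge. 1D and 2D flow routing on a terrain. *Proc. ACM SIGSPATIAL*, 2020. arXiv:2009.08014.
2. L. Arge, A. Lowe, S. C. Svendsen, P. K. Agarwal. 1D and 2D flow routing on a terrain. *ACM Trans. Spatial Algorithms Syst.*, 2023.
3. A. Lowe, P. K. Agarwal. Flood-risk analysis on terrains under the multiflow-direction model. *ACM Trans. Spatial Algorithms Syst.* 5(4), 2019.
4. Y. Liu, J. Snoeyink. Flooding triangulated terrain. *Proc. Spatial Data Handling*, 2005.
5. L. Arge, M. Revsbæk, N. Zeh. I/O-efficient computation of water flow across a terrain. *Proc. SoCG*, 2010.
6. M. Rav, A. Lowe, P. K. Agarwal. Flood risk analysis on terrains. *Proc. ACM SIGSPATIAL*, 2017.
7. H. Carr, J. Snoeyink, U. Axen. Computing contour trees in all dimensions. *Comput. Geom.* 24(2), 2003.
8. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36, 1979.
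9. R. J. Lipton, D. J. Rose, R. E. Tarjan. Generalized nested dissection. *SIAM J. Numer. Anal.* 16, 1979.
10. M. Mucha, P. Sankowski. Maximum matchings in planar graphs via Gaussian elimination. *Algorithmica* 45, 2006.
11. P. Sankowski, M. Mucha. Fast dynamic transitive closure with lookahead. *Algorithmica* 56, 2010.
12. J. van den Brand, D. Nanongkai, T. Saranurak. Dynamic matrix inverse: improved algorithms and matching conditional lower bounds. *Proc. FOCS*, 2019.
13. J. R. Bunch, J. E. Hopcroft. Triangular factorization and inversion by fast matrix multiplication. *Math. Comp.* 28, 1974.
14. J. L. Bentley, H. A. Maurer. Efficient worst-case data structures for range searching. *Acta Informatica* 13, 1980.
15. J. L. Bentley, J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. *J. Algorithms* 1, 1980.
16. M. A. Bender, R. Cole, E. D. Demaine, M. Farach-Colton, J. Zito. Two simplified algorithms for maintaining order in a list. *Proc. ESA*, 2002.
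17. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
18. M. L. Doğan, V. Lysikov, K. Sakabe, M. Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716, 2026.
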